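\documentclass{lms}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ov}{\overline}
\newcommand{\bn}{\mathbf{n}}

\title[Products of polynomials on the unit circle]%
    {Best constants for products of polynomials on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\classno{30C10 (primary), 31A15, 41A17, 46G25 (secondary)}

\begin{document}

\maketitle

\begin{abstract}
We find the exact constant in Boyd's inequality for the product of supremum norms of polynomials on the unit circle, for any number of factors and any degrees, and we describe all cases of equality. In $L^q$, $0<q<\infty$, we determine the best constant up to a factor $1+o(1)$. This gives an asymptotic solution of Rump's model problem. The main tool for integral norms is an explicit representation of a weighted farthest-point distance by a logarithmic potential.
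\end{abstract}

\section{Supremum norms} \label{sec1}

Let $D$ be the open unit disk, let $\T=\partial D$, and let $\lambda$ be the arclength measure on $\T$ normalized by $\lambda(\T)=1$. We write $\|\cdot\|_q$ for the norm (a quasinorm if $q<1$) of $L^q(\lambda)$, $0<q\le\infty$. Throughout the paper, $m\ge2$, $\bn=(n_1,\ldots,n_m)$ is a vector of positive integers, and $n=n_1+\ldots+n_m$. Our subject is the least constant $M_q(\bn)$ such that
\begin{equation} \label{1.1}
\prod_{k=1}^m \|p_k\|_q \le M_q(\bn)\, \|p\|_q, \qquad p:=\prod_{k=1}^m p_k,
\end{equation}
for all complex polynomials with $\deg p_k\le n_k$. By compactness, this constant is attained by nonzero polynomials.

The corresponding problem for the supremum norm on a segment was solved by Kneser \cite{Kn} in 1934 for two factors. Borwein \cite{Bor} later treated any number of factors. The extremal products there are Chebyshev polynomials. On the circle, Gelfond \cite{Ge} proved that $M_\infty(\bn)\le e^n$, and Mahler \cite{Ma} lowered this bound to $2^n$. Put
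\[
J(\alpha):=\frac{1}{2\pi}\int_{-\pi\alpha}^{\pi\alpha}\log\left(2\cos\frac t2\right)dt,\quad 0\le\alpha\le1.
\]
This function is strictly concave and vanishes at $0$ and $1$. Boyd \cite{Bo1}, \cite{Bo2} showed that
\begin{equation} \label{1.2}
M_\infty(\bn)\le C_m^n,\qquad C_m:=e^{mJ(1/m)},
\end{equation}
and he used factors of $z^n+1$ to prove that the base $C_m$ is optimal. For two factors, $C_2=1.7916\ldots$. The exact constant $2^{n-1}$ for $n$ linear factors is due to Kro\'o and Pritsker \cite{KP}. For two factors with real coefficients, Kneser's theorem also gives bounds for $|p_1(1)p_2(-1)|$, cf.\ \cite{Bor}. To our knowledge, the full counterpart of Kneser's theorem for the circle has been missing even for $m=2$. We state it in terms of the numbers
\[
K(n,l):=\prod_{j=1}^{l} 2\cos\frac{(2j-l-1)\pi}{2n},\quad 1\le l<n.
\]

\begin{theorem} \label{thm1.1}
For every $\bn$,
\begin{equation} \label{1.3}
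M_\infty(\bn)=\frac12\prod_{k=1}^m K(n,n_k).
\end{equation}
Nonzero polynomials give equality in \eqref{1.1} with $q=\infty$ if and only if $p$ is a constant multiple of $z^n-\omega$ for some $\omega\in\T$, and the zeros of each $p_k$ are $n_k$ consecutive zeros of $p$.
\end{theorem}

Since $K(n,1)=2$, the case $m=n$ is the theorem of Kro\'o and Pritsker. To compare \eqref{1.3} with \eqref{1.2}, set
\[
E(\bn):=n\sum_{k=1}^m J(n_k/n)\le n\log C_m.
\]
The number $\log K(n,l)$ is a midpoint sum for the integral $nJ(l/n)$, and the integrand is concave. Therefore
\begin{equation} \label{1.4}
M_\infty(\bn)\ge \frac12\, e^{E(\bn)}.
\end{equation}
The ratio of the two sides is $1+O(1/n)$ if the quotients $n_k/n$ stay away from $1$. In particular, the largest value of $M_\infty(\bn)$ with given $m$ and $n$ is asymptotic to $C_m^n/2$ as $n\to\infty$.

Inequalities of type \eqref{1.1} are also studied for homogeneous polynomials on Banach spaces, where $\|P\|$ denotes the supremum of $|P|$ on the unit sphere, see \cite{BST}. Pinasco \cite{Pi} found the best constant for complex Hilbert spaces. Theorem \ref{thm1.1} settles the case of two factors on a real Hilbert space.

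\begin{corollary} \label{cor1.2}
Let $P$ and $Q$ be continuous homogeneous polynomials of degrees $n_1$ and $n_2$ on a real Hilbert space of dimension at least two. Then
\[
\|P\|\,\|Q\|\le \frac12\,K(n,n_1)\,K(n,n_2)\,\|PQ\|,
\]
and equality is attained for all $n_1,n_2\ge1$.
\end{corollary}

\section{Integral norms} \label{sec2}

Bernstein's inequality shows that a polynomial $p$ of degree at most $n$ satisfies $|p|\ge\|p\|_\infty/2$ on an arc of length $1/n$. Hence
\begin{equation} \label{2.1}
\|p\|_q\le\|p\|_\infty\le 2(2\pi n)^{1/q}\|p\|_q,\quad 0<q<\infty.
\end{equation}
Thus Boyd's theorem gives the growth of the best constant in $L^q$ up to a power of $n$. We determine that power and the leading coefficient.

Let $\alpha=(\alpha_1,\ldots,\alpha_m)$ have positive entries with sum $1$. Divide $\T$ into arcs $I_k$ with $\lambda(I_k)=\alpha_k$ and midpoints $e^{i\mu_k}$, and define
\begin{equation} \label{2.2}
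w(e^{i\theta}):=\frac1\pi\sum_{k=1}^m \tan\frac{\theta-\mu_k}{2}\,
\log\left|\frac{\sin\frac12(\theta-\mu_k+\pi\alpha_k)}{\sin\frac12(\theta-\mu_k-\pi\alpha_k)}\right|.
\end{equation}
We shall see that $w$ is a positive probability density with respect to $\lambda$, with logarithmic singularities at the endpoints of the arcs. Let
\[
H(\alpha):=\max\int w\log w\,d\lambda,
\]
where the maximum is over the finitely many cyclic orders of the arcs.

\begin{theorem} \label{thm2.1}
Fix $m\ge2$ and $0<q<\infty$. If $n\to\infty$ and $n_k/n\to\alpha_k>0$ for $k=1,\ldots,m$, then
\begin{equation} \label{2.3}
M_q(\bn)\sim \frac{e^{H(\alpha)/q}}{\|1+z\|_q}\
\prod_{k=1}^m\left(qn\tan\frac{\pi\alpha_k}{2}\right)^{-1/(2q)} e^{E(\bn)}.
\end{equation}
\end{theorem}

When only the total degree is prescribed, as in \eqref{1.2}, we obtain the following form of Boyd's inequality. Here $H_m:=H(1/m,\ldots,1/m)$.

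\begin{corollary} \label{cor2.2}
For fixed $m\ge2$ and $0<q<\infty$,
\[
\max_{n_1+\ldots+n_m=n} M_q(\bn)\sim
\frac{e^{H_m/q}}{\|1+z\|_q}\left(qn\tan\frac{\pi}{2m}\right)^{-m/(2q)} C_m^n
\quad\mbox{as } n\to\infty.
\]
\end{corollary}

For $q=2$, the norm of a polynomial is the Euclidean norm of its coefficients. Rump's model problem \cite{Ru} asks for the quantity
\[
R_d:=\min\frac{\|PQ\|_2^2}{\|P\|_2^2\,\|Q\|_2^2},
\]
where $P$ and $Q$ are nonzero real polynomials of degree at most $d$. It comes from the comparison of structured and unstructured condition numbers of Toeplitz matrices. Certified numerical bounds are available for small $d$, see \cite{KLYZ}. For large $d$, the known estimates determine $R_d$ up to a power of $d$, see Rump and Sekigawa \cite{RS}. The next result closes this gap.

\begin{corollary} \label{cor2.3}
We have $R_d\sim 8e^{-H_2}\,d\,C_2^{-4d}$ as $d\to\infty$, where
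\[
H_2=\frac2\pi\int_0^{\pi/2} w\log w\,d\theta,\qquad
w=\frac{1}{\pi\sin\theta}\log\frac{1+\sin\theta}{1-\sin\theta}.
\]
The same formula holds for the minimum over complex polynomials.
\end{corollary}

Numerically, $H_2\approx0.105$ and $8e^{-H_2}\approx7.2$.

The idea of writing the logarithm of a farthest-point distance as a potential belongs to Boyd \cite{Bo2}. Pritsker \cite{Pr} extended it to arbitrary compact sets and used it to find the zero distribution of nearly extremal products. Lemma \ref{loc} below is a weighted version of his argument. To reach the accuracy $1+o(1)$, we compute the balayage of the representing measure onto $\T$, which is $w\,d\lambda$. We then combine the weighted form of Jensen's inequality, as in Szeg\H{o}'s extremal problem \cite{Sz}, with an inequality of Boas and Rahman. The nearly extremal products are polynomials of Bernstein--Szeg\H{o} type.

\section{Proofs} \label{secP}

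We begin with an observation that forces the zeros of extremal products onto the circle.

\begin{lemma} \label{bar}
Let $\nu$ be a probability measure on $\T$ that is not a point mass. If $a\in\C\setminus\T$ and $c\in\T$, then
\[
\int\frac{d\nu(x)}{x-a}\neq\frac{1}{c-a}.
\]
\end{lemma}

\begin{proof}
The function $x\mapsto1/(x-a)$ maps $\T$ bijectively onto a circle. The right hand side lies on this circle, while the left hand side lies strictly inside it.
\end{proof}

\begin{proof}[of Theorem \ref{thm1.1}]
Let $p_1,\ldots,p_m$ be extremal. After multiplying them by powers of $z$, we may assume that $\deg p_k=n_k$. We shall find that $p(0)\ne0$, so that the degrees were exact from the start. Choose $c_k\in\T$ with $|p_k(c_k)|=\|p_k\|_\infty$. For each point $c$ of the set $\{c_1,\ldots,c_m\}$, let $P_c$ be the product of those $p_k$ for which $c_k=c$. Put $X:=\{x\in\T:|p(x)|=\|p\|_\infty\}$.

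Consider the families $S=(S_c)$ of polynomials with $\deg S_c\le\deg P_c$, and the real linear functionals
\[
\ell_x(S):=\mathrm{Re}\sum_c\left(\frac{S_c(x)}{P_c(x)}-\frac{S_c(c)}{P_c(c)}\right),\quad x\in X.
\]
Suppose that $\ell_x(S)<0$ for some $S$ and all $x\in X$. Then
\[
\max_{x\in\T}\ \prod_c\frac{|P_c(x)+\varepsilon S_c(x)|}{|P_c(c)+\varepsilon S_c(c)|}
\]
is smaller for small $\varepsilon>0$ than for $\varepsilon=0$. This follows from the first order expansion near $X$, and from continuity away from $X$. Each $P_c+\varepsilon S_c$ splits into factors of degrees at most $n_k$, where $k$ runs over the indices with $c_k=c$. We have reached a contradiction with extremality.

By the separation theorem, zero therefore belongs to the convex hull of the compact set $\{\ell_x:x\in X\}$. Since $S$ can be replaced by $iS$, there is a probability measure $\nu$ on $X$ such that
\begin{equation} \label{3.1}
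\int\frac{S_c(x)}{P_c(x)}\,d\nu(x)=\frac{S_c(c)}{P_c(c)}
\quad\mbox{whenever } \deg S_c\le\deg P_c.
\end{equation}
In particular,
\begin{equation} \label{3.2}
\int\frac{d\nu(x)}{x-a}=\frac{1}{c-a}\quad\mbox{if } P_c(a)=0.
\end{equation}
If $\nu$ were a point mass at $x$, then \eqref{3.2} would give $c_k=x$ for all $k$, and so $M_\infty(\bn)=1$. The factors $z-1$ and $z+1$ show that this is false. Lemma \ref{bar} now implies that all zeros of $p$ lie on $\T$.

We claim that these zeros are simple. By \eqref{3.2}, a zero $a$ of $p$ belongs to only one $P_c$. If it is a multiple zero, then \eqref{3.1} applies to $g$ and $g^2$, where $g(x):=i(x+a)/(x-a)$. Thus $\int g^2\,d\nu=(\int g\,d\nu)^2$. This is impossible, because $g$ is real and injective on $\T\setminus\{a\}$.

Next suppose that two zeros $a\neq b$ lie in the same component of $\T\setminus X$, and that $P_c(a)=P_{c'}(b)=0$. The function $(x-a)/(x-b)$ has constant argument on $X$, and its modulus $f$ is injective there. From \eqref{3.1} and the Cauchy--Schwarz inequality,
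\[
\frac{|c'-a|}{|c'-b|}\cdot\frac{|c-b|}{|c-a|}=\int f\,d\nu\int\frac{d\nu}{f}>1.
\]
Hence $c\ne c'$, and exchanging $a$ and $b$ between their factors increases $\prod_k|p_k(c_k)|$ without changing $p$. This again contradicts extremality.

It follows that $X$ has at least $n$ points. Consider the trigonometric polynomial $T(\theta):=|p(e^{i\theta})|^2/\|p\|_\infty^2$ of degree $n$. Both $T$ and $1-T$ have $n$ double zeros in a period. Thus $(T')^2$ and $T(1-T)$ have the same $4n$ zeros, and $(T')^2=A\,T(1-T)$ with a constant $A>0$. Differentiation gives $T''=A(1/2-T)$, so that $T(\theta)=(1-\cos(n\theta-\varphi))/2$ for some $\varphi\in\R$. Therefore $p$ is a constant multiple of $z^n-e^{i\varphi}$.

Since $\|z^n-\omega\|_\infty=2$, it remains to prove the following claim. A monic divisor $h$ of $z^n-\omega$ of degree $l$, $1\le l<n$, satisfies $\|h\|_\infty\le K(n,l)$, with equality exactly when its zeros are consecutive. Rotate the circle so that $\|h\|_\infty=|h(-1)|$, and note that $|1+e^{it}|=2\cos(t/2)$ for $|t|\le\pi$. Replacing the zeros of $h$ by $l$ zeros of $z^n-\omega$ nearest to $1$, we obtain
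\[
\log|h(-1)|\le\sum_{j=1}^l\log\left(2\cos\frac{t_j}{2}\right),\qquad
t_j=s+\frac{(2j-l-1)\pi}{n}\in(-\pi,\pi),
\]
for some $s$. The sum is an even and strictly concave function of $s$, and its value at $s=0$ is $\log K(n,l)$. When $s=0$, the $l$ nearest zeros are uniquely determined. Hence equality requires the zeros of $h$ to be consecutive. Conversely, if they are consecutive, then $|h|=K(n,l)$ at the point opposite to the middle of their arc.
\end{proof}

\begin{proof}[of Corollary \ref{cor1.2}]
Any two unit vectors $x$ and $y$ lie in a plane with an orthonormal basis $e_1,e_2$. We have
\[
P(e_1\cos\theta+e_2\sin\theta)=e^{-in_1\theta}p_1(e^{2i\theta}),\quad \deg p_1\le n_1,
\]
and a similar formula for $Q$. Theorem \ref{thm1.1} gives $|P(x)Q(y)|\le M_\infty(n_1,n_2)\|PQ\|$, which proves the inequality. For $a\in\T$, the function $|e^{2i\theta}-a|$ is the modulus of a real linear form in $(\cos\theta,\sin\theta)$. Thus the extremal factors of Theorem \ref{thm1.1} yield real homogeneous polynomials on the plane that give equality. We extend them to the whole space by composition with the orthogonal projection.
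\end{proof}

We turn to the integral norms. For a polynomial $h$, let $\tau_n(h)$ be the measure that places mass $1/n$ at each of its zeros, counted with multiplicity. Let $V^\tau(z):=\int\log|z-t|\,d\tau(t)$. Suppose that monic polynomials $h$ have their zeros in $\ov D$, and that $\tau_n(h)\to\tau$ in the weak* topology. Then
\begin{equation} \label{3.3}
\limsup_{n\to\infty}\frac1n\log|h(z_n)|\le V^\tau(z)\quad\mbox{if } z_n\to z,
\qquad
\liminf_{n\to\infty}\frac1n\log\|h\|_\infty\ge\sup_{\T}V^\tau.
\end{equation}
The first relation is the principle of descent. For the second, let $\zeta\in\T$ and $R>1$, and pass to the limit in $|h(R\zeta)|\le R^{\deg h}\|h\|_\infty$. Then use $V^\tau(\zeta)\le V^\tau(R\zeta)$ and let $R\to1$.

We shall also use the following elementary fact. If $c\in\T$ and $\tau\le\lambda$ is a positive measure of mass $\beta$, then
\begin{equation} \label{3.4}
V^\tau(c)\le J(\beta).
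\end{equation}
Equality holds only if $\tau$ is the restriction of $\lambda$ to an arc with midpoint $-c$.

\begin{lemma} \label{loc}
Suppose that $n\to\infty$ and $n_k/n\to\alpha_k>0$. Let $p_k$ be monic polynomials of degree $n_k$ with zeros in $\ov D$, and let $c_k\in\T$. Assume that
\[
\liminf_{n\to\infty}\frac1n\log\frac{\prod_k|p_k(c_k)|}{\|p\|_\infty}\ge\sum_{k=1}^m J(\alpha_k).
\]
Then, along a subsequence, $c_k\to c_k^*$ and $\tau_n(p_k)\to\lambda|_{I_k^*}$ for all $k$. Here $I_k^*$ is the arc of measure $\alpha_k$ with midpoint $-c_k^*$, and these arcs form a partition of $\T$.
\end{lemma}

\begin{proof}
Pass to a subsequence such that $c_k\to c_k^*$ and $\tau_n(p_k)\to\tau_k$. Let $\hat\tau_k$ be the balayage of $\tau_k$ onto $\T$, in which each point mass in $D$ is replaced by its Poisson kernel. Balayage preserves the mass, and it preserves the potential on $\T$. With $\hat\tau:=\sum_k\hat\tau_k$, we obtain from \eqref{3.3} that
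\begin{equation} \label{3.5}
\sum_{k=1}^m V^{\hat\tau_k}(c_k^*)-\sup_\T V^{\hat\tau}\ge\sum_{k=1}^m J(\alpha_k)>0.
\end{equation}
In particular, the points $c_k^*$ are not all equal.

We next find $b\in\R^m$ such that the function $u(z):=\max_k(\log|z-c_k^*|+b_k)$ satisfies
\begin{equation} \label{3.6}
\Phi(b):=\int u\,d\lambda-\sum_{k=1}^m\alpha_kb_k\le\sum_{k=1}^m J(\alpha_k).
\end{equation}
The function $\Phi$ is continuous, and it is unchanged when a common constant is added to all $b_k$. If $\max_kb_k=0$, then $\Phi(b)\ge\sum_k\alpha_k|b_k|$. Hence $\Phi$ attains its minimum. If the $c_k^*$ are distinct, then $\partial\Phi/\partial b_k=\lambda(A_k)-\alpha_k$, where $A_k\subset\T$ is the set on which the $k$th function gives the maximum. At a minimum we have $\lambda(A_k)=\alpha_k$, and \eqref{3.6} follows from \eqref{3.4}. If some of the $c_k^*$ coincide, we approximate them by distinct points. The normalized minimizers stay bounded, and $\Phi$ depends continuously on $b$ and on the points, so that \eqref{3.6} passes to the limit.

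The function $u$ is finite, continuous and subharmonic in $\C$, and $u(z)-\log|z|$ has a finite limit at infinity. By the Riesz decomposition, $u=V^\sigma+\mathrm{const}$ for a probability measure $\sigma$. We have $\sigma(D)>0$. Otherwise $u$ is harmonic in $D$, and the maximum principle shows that it coincides there with one of the functions $\log|z-c_k^*|+b_k$. This is impossible, because $u$ is bounded in $D$. Sweeping $\sigma$ onto $\T$ from both sides, we obtain a probability measure $\hat\sigma$ such that $\hat\sigma\ge\varepsilon\lambda$ for some $\varepsilon>0$, and
\[
u(z)=\int u\,d\lambda+V^{\hat\sigma}(z),\quad z\in\T.
\]
Fubini's theorem and \eqref{3.6} give
\[
\sum_{k=1}^m V^{\hat\tau_k}(c_k^*)\le\int u\,d\hat\tau-\sum_{k=1}^m\alpha_kb_k
\le\sum_{k=1}^m J(\alpha_k)+\int V^{\hat\tau}\,d\hat\sigma.
\]
Comparison with \eqref{3.5} shows that $V^{\hat\tau}$ is constant $\lambda$-a.e. Hence the Fourier coefficients of $\hat\tau$ with nonzero indices vanish. Thus $\hat\tau=\lambda$, and $V^{\hat\tau}=0$ on $\T$. Now \eqref{3.4} and \eqref{3.5} imply that $\hat\tau_k=\lambda|_{I_k^*}$ for all $k$. Finally, $\hat\tau_k$ vanishes on an open arc, so that $\tau_k$ has no mass in $D$ and $\tau_k=\hat\tau_k$.
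\end{proof}

The next lemma compares the integral and supremum norms of a single factor.

\begin{lemma} \label{lap}
Let $I\subset\T$ be an arc of measure $\beta\in(0,1)$ with midpoint $-c$, and let $0<q<\infty$. Suppose that monic polynomials $h$ have their zeros in $\ov D$, and that $\tau_n(h)\to\lambda|_I$.

{\rm(i)} For every open arc $W$ containing $c$, we have $\int_W|h|^q\,d\lambda\sim\|h\|_q^q$.

{\rm(ii)} If, in addition, the polynomials $h$ have no zeros in a fixed neighborhood of $c$ in $\C$, then
\[
\|h\|_q\sim\left(qn\tan\frac{\pi\beta}{2}\right)^{-1/(2q)}\|h\|_\infty.
\]
\end{lemma}

\begin{proof}
The potential $V$ of $\lambda|_I$ is continuous. By \eqref{3.4}, it attains its maximum over $\T$ only at $c$. It follows from \eqref{3.3} that $\max_{\T\setminus W}|h|/\|h\|_\infty$ tends to zero exponentially. Together with \eqref{2.1}, this proves (i).

Under the assumption of (ii), the functions $n^{-1}\log|h(ce^{i\theta})|$ converge to $V(ce^{i\theta})$ with their first two derivatives, uniformly near $\theta=0$. Their maximum points tend to $0$, and
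\[
\left.\frac{d^2}{d\theta^2}V(ce^{i\theta})\right|_{\theta=0}
=-\frac1{2\pi}\int_{-\pi\beta}^{\pi\beta}\frac{dt}{4\cos^2(t/2)}
=-\frac{1}{2\pi}\tan\frac{\pi\beta}{2}=:-\kappa.
\]
Let $0<\varepsilon<\kappa$, and let $W$ be sufficiently short. For large $n$, Taylor's formula places $|h|/\|h\|_\infty$ on $W$ between the two functions $\exp(-n(\kappa\pm\varepsilon)s^2/2)$, where $s$ is the angular distance to the maximum point of $|h|$. Integrating, using (i) and letting $\varepsilon\to0$, we find that $\|h\|_q^q\sim(2\pi qn\kappa)^{-1/2}\|h\|_\infty^q$.
\end{proof}

We now compute the swept measure that appeared in the proof of Lemma \ref{loc}. Consider real numbers
\[
\gamma_1<\ldots<\gamma_m<\gamma_1+2\pi,\qquad \theta_0<\ldots<\theta_m=\theta_0+2\pi,
\]
such that $[\theta_{k-1},\theta_k]\subset(\gamma_k,\gamma_k+2\pi)$ for all $k$. Extend them by $\gamma_{k+m}=\gamma_k+2\pi$ and $\theta_{k+m}=\theta_k+2\pi$. Put $c_k=e^{i\gamma_k}$ and $\zeta_k=e^{i\theta_k}$, and let $I_k$ be the arc from $\zeta_{k-1}$ to $\zeta_k$. We call this configuration \emph{admissible} if
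\begin{equation} \label{3.7}
\sum_{k=1}^m\log\frac{|\zeta_k-c_k|}{|\zeta_{k-1}-c_k|}=0.
\end{equation}
In this case there are constants $b_k$ such that the function $u$, defined by $u(z):=\log|z-c_k|+b_k$ on $I_k$, is continuous on $\T$. We call the configuration \emph{symmetric} if $-c_k$ is the midpoint of $I_k$ for every $k$. Symmetric configurations are admissible.

\begin{lemma} \label{rep}
For an admissible configuration and $z\in\T$,
\begin{equation} \label{3.8}
u(z)=\max_k\left(\log|z-c_k|+b_k\right)=\int u\,d\lambda+\int\log|z-\zeta|\,w(\zeta)\,d\lambda(\zeta),
\end{equation}
where $\int w\,d\lambda=1$ and
\begin{equation} \label{3.9}
w(z)=\frac1\pi\sum_{k=1}^m\cot\frac{\theta-\gamma_k}{2}\,
\log\frac{|z-\zeta_k|\,|c_k-\zeta_{k-1}|}{|z-\zeta_{k-1}|\,|c_k-\zeta_k|},\quad z=e^{i\theta}.
\end{equation}
For a symmetric configuration, $w$ is the function \eqref{2.2}.

Let $w_r(z)$ be the Poisson integral of $w$ evaluated at $rz$. For all admissible configurations near a given symmetric one, we have
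\begin{equation} \label{3.10}
w\ge C^{-1}\quad\mbox{and}\quad w_r\le w+C\sqrt{1-r},\quad 1/2\le r<1,
\end{equation}
with a common constant $C>0$. Moreover, $w\in L^2(\lambda)$ and $\int w\log w\,d\lambda$ depend continuously on these configurations.
\end{lemma}

\begin{proof}
For $t\in(\theta_{l-1},\theta_l)\cap(\gamma_k,\gamma_k+2\pi)$, we have
\[
\frac{d}{dt}\left(u(e^{it})-\log|e^{it}-c_k|\right)
=\frac12\left(\cot\frac{t-\gamma_l}{2}-\cot\frac{t-\gamma_k}{2}\right).
\]
Both arguments of the cotangent lie in $(0,\pi)$, so that this derivative has the sign of $l-k$. Hence $u-\log|\cdot-c_k|$ takes its minimum $b_k$ on $I_k$. This is the first equality in \eqref{3.8}.

The Fourier coefficients of $\log|1-e^{it}|$ are $-1/(2|j|)$ for $j\ne0$, and $0$ for $j=0$. The second equality in \eqref{3.8} therefore holds with $w=1-2v$, where $v$ is the conjugate function of the bounded function $du(e^{it})/dt$. Both sides are continuous, so that it holds at every point. Explicitly,
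\[
w(e^{i\theta})=1-\frac{1}{2\pi}\sum_{k=1}^m\ \mathrm{p.v.}\!\int_{\theta_{k-1}}^{\theta_k}
\cot\frac{t-\gamma_k}{2}\,\cot\frac{\theta-t}{2}\,dt.
\]
The identity $\cot A\cot B=1+\cot(A+B)(\cot A+\cot B)$ turns this into \eqref{3.9}. Setting $\gamma_k=\mu_k-\pi$ in the symmetric case, we obtain \eqref{2.2}.

The $k$th term of \eqref{3.9} is real analytic in $\theta$ and in the parameters, except at $z=\zeta_{k-1}$ and $z=\zeta_k$. Indeed, the logarithm vanishes at the pole $z=c_k$ of the cotangent. Collecting the singular parts, we get
\begin{equation} \label{3.11}
w(z)=g(z)-\sum_{k=1}^m a_k\log|z-\zeta_k|,\qquad
a_k=\frac1\pi\left(\cot\frac{\theta_k-\gamma_{k+1}}{2}-\cot\frac{\theta_k-\gamma_k}{2}\right)>0.
\end{equation}
The only singularities of $g$ are smooth multiples of $(\theta-\theta_k)\log|\theta-\theta_k|$. Thus $g$ is jointly continuous in $z$ and the parameters, and it is H\"older continuous of order $1/2$ in $z$, locally uniformly in the parameters. The Poisson integral of $g$ at $rz$ then differs from $g(z)$ by $O(\sqrt{1-r})$. Since $|rz-\zeta_k|^2\ge r|z-\zeta_k|^2$, the second inequality in \eqref{3.10} follows.

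The $k$th term of \eqref{2.2} is positive, or $+\infty$, except at $e^{i\mu_k}$, where it vanishes. As $m\ge2$, we have $w>0$ everywhere in the symmetric case. By \eqref{3.11}, $w$ is jointly continuous as a function with values in $(-\infty,+\infty]$. This gives the first inequality in \eqref{3.10}. Continuity in $L^2(\lambda)$ is also clear from \eqref{3.11}, and it implies the continuity of $\int w\log w\,d\lambda$.
\end{proof}

Suppose that $\lambda(I_k)=n_k/n$, and that $p_k$ has degree $n_k$ and all its zeros on $\T$. Summing \eqref{3.8} over the zeros of $p$, we obtain the identity
\begin{equation} \label{3.12}
\sum_{k=1}^m\log|p_k(c_k)|=n\sum_{k=1}^m\int_{I_k}\log|z-c_k|\,d\lambda(z)+\int w\log|p|\,d\lambda-\Lambda,
\end{equation}
where
\[
\Lambda:=\sum_{k=1}^m\ \sum_{p_k(a)=0}\left(u(a)-\log|a-c_k|-b_k\right)\ge0.
\]

We also need an inequality of Boas and Rahman \cite{BR}, which was extended to $q<1$ by Rahman and Schmeisser \cite{RaS}. If $p$ has degree $n$ and no zeros in $D$, then
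\[
\|p(Rz)\|_q\le\frac{\|R^nz+1\|_q}{\|1+z\|_q}\,\|p\|_q,\quad R>1,\quad 0<q<\infty.
\]
When all zeros lie on $\T$, we have $|p(rz)|=r^n|p(z/r)|$ for $z\in\T$. In that case
\begin{equation} \label{3.13}
\|p(rz)\|_q\le\frac{\|z+r^n\|_q}{\|1+z\|_q}\,\|p\|_q,\quad 0<r<1.
\end{equation}

\begin{lemma} \label{mix}
Let $B_q(\bn)$ be the maximum of $\prod_k\|p_k\|_\infty/\|p\|_q$ over nonzero polynomials with $\deg p_k\le n_k$. Under the assumptions of Theorem \ref{thm2.1},
\[
\limsup_{n\to\infty}B_q(\bn)\,e^{-E(\bn)}\le\frac{e^{H(\alpha)/q}}{\|1+z\|_q}.
\]
\end{lemma}

\begin{proof}
We work along a subsequence that realizes the upper limit. Take extremal polynomials $p_k$, which we may assume to be monic of degree $n_k$, and points $c_k\in\T$ with $|p_k(c_k)|=\|p_k\|_\infty$. If $p_k$ has a zero $a\notin\T$, then $\log|p_k(c_k)|-\log\|p\|_q$ is a smooth function of this zero. Its derivative must vanish, which means that
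\[
\int\frac{d\nu(x)}{x-a}=\frac{1}{c_k-a},\qquad d\nu:=\frac{|p|^q}{\|p\|_q^q}\,d\lambda.
\]
This contradicts Lemma \ref{bar}. Hence all zeros of $p$ lie on $\T$.

By \eqref{1.4}, we have $B_q(\bn)\ge M_\infty(\bn)\ge e^{E(\bn)}/2$. In view of \eqref{2.1}, Lemma \ref{loc} applies. We pass to the resulting subsequence and number the factors in the cyclic order of the arcs $I_k^*$. The limiting points and arcs form a symmetric configuration.

For each large $n$, keep the points $c_k$ and put $\theta_k=\theta_{k-1}+2\pi n_k/n$, with $\theta_0$ to be chosen. At the limiting configuration, the left hand side of \eqref{3.7} vanishes. Its derivative in $\theta_0$ is negative, because $\log|e^{it}-c_k|$ has negative second derivative in $t$. The implicit function theorem provides values of $\theta_0$ for which our configurations are admissible and converge to the symmetric one. Let $w$ be the density \eqref{3.9}, which now depends on $n$. From \eqref{3.12} and \eqref{3.4},
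\begin{equation} \label{3.14}
\log B_q(\bn)-E(\bn)\le\int w\log|p|\,d\lambda-\log\|p\|_q.
\end{equation}

Put $L:=\log\|p\|_\infty-\log|p|\ge0$. The left hand side of \eqref{3.14} is at least $-\log2$, so that $\int wL\,d\lambda=O(\log n)$ by \eqref{2.1}. It follows from \eqref{3.10} that $\int L\,d\lambda=O(\log n)$. Let $r=1-n^{-1/2}$. In $D$, the function $\log|p|$ is the Poisson integral of its boundary values. The symmetry of the Poisson kernel and \eqref{3.10} therefore give
\begin{align*}
\int w\log|p|\,d\lambda-\int w(z)\log|p(rz)|\,d\lambda(z)
&=\int(w-w_r)\log|p|\,d\lambda\\
&=\int(w_r-w)L\,d\lambda\le O(n^{-1/4}\log n).
\end{align*}
Applying Jensen's inequality to the probability measure $w\,d\lambda$ and the function $|p(rz)|^q/w(z)$, we get
\[
\int w(z)\log|p(rz)|\,d\lambda(z)\le\log\|p(rz)\|_q+\frac1q\int w\log w\,d\lambda.
\]
We insert these two estimates and \eqref{3.13} into \eqref{3.14}. Since $r^n\to0$, the result is
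\[
\log B_q(\bn)-E(\bn)\le\frac1q\int w\log w\,d\lambda-\log\|1+z\|_q+o(1).
\]
By Lemma \ref{rep}, the integral tends to a limit that does not exceed $H(\alpha)$.
\end{proof}

\begin{proof}[of Theorem \ref{thm2.1}]
We start with the lower bound. Number the indices in a cyclic order for which $H(\alpha)$ is attained. For each $n$, take the symmetric configuration with $\lambda(I_k)=n_k/n$ and a fixed $\theta_0$. Its density $w$ converges in $L^2(\lambda)$ to a density $w^*$ with $\int w^*\log w^*\,d\lambda=H(\alpha)$.

Fix a polynomial $F$ without zeros in $\ov D$. For $n>\deg F$, put
\begin{equation} \label{3.15}
p(z):=F(z)+z^n\,\ov{F(1/\bar z)}=F(z)\left(1+G(z)\right).
\end{equation}
The function $G$ is analytic on $\ov D$ and vanishes at the origin to order $n-\deg F$. On the circle, $G(e^{i\theta})=\exp i(n\theta-2\arg F(e^{i\theta}))$, where $\arg F$ is smooth and periodic. For large $n$, it follows that $p$ has $n$ simple zeros on $\T$, that the gaps between them are $O(1/n)$, and that any arc $I$ contains $n\lambda(I)+O(1)$ of them.

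Starting at $\zeta_0$, distribute the zeros among $p_1,\ldots,p_m$ in consecutive blocks of sizes $n_k$, and include the leading coefficient of $p$ in $p_1$. All but $O(1)$ zeros of $p_k$ lie on $I_k$, and the others are within $O(1/n)$ of $I_k$. Hence $\Lambda=O(1/n)$, and \eqref{3.12} reads
\[
\sum_{k=1}^m\log|p_k(c_k)|=E(\bn)+\int w\log|F|\,d\lambda+\int w\log|1+G|\,d\lambda+o(1).
\]
The powers $G^j$ are orthonormal, and $\log|1+G|=\mathrm{Re}\sum_{j\ge1}(-1)^{j-1}G^j/j$. These functions are thus bounded in $L^2(\lambda)$ and have no frequencies of modulus less than $n-\deg F$. Consequently, the last integral tends to zero. Approximating $|1+z|^q$ uniformly by trigonometric polynomials, we see in the same way that $\|p\|_q\to\|F\|_q\|1+z\|_q$. Therefore
\begin{equation} \label{3.16}
\liminf_{n\to\infty}\ e^{-E(\bn)}\,\frac{\prod_k\|p_k\|_\infty}{\|p\|_q}
\ge\frac{\exp\int w^*\log|F|\,d\lambda}{\|F\|_q\,\|1+z\|_q}.
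\end{equation}
By the Fej\'er--Riesz theorem, $|F|$ can approximate the positive continuous function $\min(w^*,N)^{1/q}$ uniformly on $\T$. Taking $N$ large, we make the right hand side of \eqref{3.16} arbitrarily close to $e^{H(\alpha)/q}/\|1+z\|_q$. Lemma \ref{lap}(ii) applies to each $p_k$, and the lower bound in \eqref{2.3} follows.

For the upper bound, it suffices to prove that it holds along some subsequence of any given sequence. Let $p_k$ be extremal for $M_q(\bn)$. Multiplication by $z$ and reflection of a zero in $\T$ change $|p_k|$ on $\T$ only by a constant factor. We may thus assume that $p_k$ is monic of degree $n_k$, with zeros in $\ov D$. Choose $c_k\in\T$ with $|p_k(c_k)|=\|p_k\|_\infty$. The lower bound and \eqref{2.1} allow us to pass to the subsequence given by Lemma \ref{loc}.

We claim that the zeros of $p_k$ stay away from $c_k^*$. Suppose instead that zeros $a$ of $p_k$ tend to $c_k^*$ along a subsequence. Fix $l\ne k$, and choose zeros $b$ of $p_l$ that tend to a point of $I_l^*\setminus\{c_k^*\}$. Consider the new factors
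\[
\tilde p_k(z):=p_k(z)\,\frac{z-b}{z-a},\qquad \tilde p_l(z):=p_l(z)\,\frac{z-a}{z-b},
\]
which have the same degrees and the same product as $p_k$ and $p_l$. Let $W_k$ and $W_l$ be the $\varepsilon$-neighborhoods of $c_k^*$ and $c_l^*$ in $\T$. Recall that $c_k^*\ne c_l^*$. There is $\eta>0$, independent of $\varepsilon$, such that
\[
|\tilde p_k|\ge\frac{\eta}{\varepsilon}\,|p_k|\ \mbox{ on } W_k,\qquad
|\tilde p_l|\ge\eta\,|p_l|\ \mbox{ on } W_l,
\]
for each small $\varepsilon$ and all large $n$. Lemma \ref{lap}(i) gives
\[
\|\tilde p_k\|_q\,\|\tilde p_l\|_q\ge(1+o(1))\,\frac{\eta^2}{\varepsilon}\,\|p_k\|_q\,\|p_l\|_q,
\]
which contradicts extremality when $\varepsilon<\eta^2$. The claim is proved.

We can now apply Lemma \ref{lap}(ii) to every factor, and obtain
\[
M_q(\bn)\le(1+o(1))\,B_q(\bn)\prod_{k=1}^m\left(qn\tan\frac{\pi\alpha_k}{2}\right)^{-1/(2q)}.
\]
Lemma \ref{mix} completes the proof.
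\end{proof}

\begin{proof}[of Corollary \ref{cor2.2}]
If the degrees $n_k$ differ by at most one, then $E(\bn)=n\log C_m+O(1/n)$, and Theorem \ref{thm2.1} gives the lower bound. Now take maximizing degrees, and pass to any subsequence along which $n_k/n\to\alpha_k\ge0$. The first relation in \eqref{3.3} shows that $\limsup n^{-1}\log K(n,n_k)\le J(\alpha_k)$. Combining this with \eqref{1.3}, \eqref{2.1} and the lower bound, we get $\sum_kJ(\alpha_k)\ge mJ(1/m)$. Strict concavity forces $\alpha_k=1/m$ for all $k$. The upper bound now follows from Theorem \ref{thm2.1} and the inequality $E(\bn)\le n\log C_m$.
\end{proof}

\begin{proof}[of Corollary \ref{cor2.3}]
For $\alpha=(1/2,1/2)$, $\mu_1=0$ and $\mu_2=\pi$, formula \eqref{2.2} reduces to the stated density. Theorem \ref{thm2.1} with $q=2$ and $n=2d$ gives
\[
M_2(d,d)^{-2}\sim8e^{-H_2}\,d\,C_2^{-4d}.
\]
This is the assertion for complex polynomials. Since $R_d\ge M_2(d,d)^{-2}$, it remains to check that the factors in the proof of the lower bound in \eqref{2.3} can be chosen real.

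The density is invariant under $z\mapsto\bar z$ and $z\mapsto-z$, so that $F$ may be taken real and even. In place of \eqref{3.15}, use
\[
p(z):=F(z)+(-1)^dz^{2d}F(1/z).
\]
The sign does not affect the estimates. This polynomial is real and even, and $p(\pm i)=2F(i)\ne0$. Hence each of the two open semicircles with endpoints $\pm i$ contains $d$ zeros of $p$. Each of these two sets of zeros is closed under conjugation, and so both factors are real.
\end{proof}

\end{document}
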